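\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\YY}{{\mathcal Y}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\bos}{{\operatorname{bos}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
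\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\ot}{\otimes}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\epsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}

\numberwithin{equation}{section}

\title{The moduli space of singular supercurves and its smooth locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that proper supercurves with arbitrary singularities form an algebraic superstack, and that plane curve singularities are exactly those over which it is always smooth. Thus every modular compactification of the moduli of curves by curves with planar singularities has a smooth and proper superanalog. We compute its canonical line bundle.
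\end{abstract}

\maketitle

\section{Introduction}

Stable supercurves were introduced by Deligne \cite{Deligne} in order to compactify the moduli space of supercurves, or super Riemann surfaces. Felder, Kazhdan and Polishchuk \cite[Thm.\ A]{FKP} and Moosavian and Zhou \cite{MZ} proved that stable supercurves of genus $g$ with $n_{NS}$ Neveu--Schwarz (NS) punctures and $n_R$ Ramond punctures form a smooth and proper DM-stack $\ov{\mathcal S}_{g,n_{NS},n_R}$. The definition of a supercurve in \cite{FKP} allows any reduced underlying curve, but the proof of smoothness rests on a calculation with the equations of the two kinds of nodes. In this paper we drop the restriction on singularities and determine how far smoothness persists.

Fix $g$, $n_{NS}$ and an even number $n_R$, and put $n=n_{NS}+n_R$. Let $\UU$ be the algebraic stack of proper, connected, reduced curves of arithmetic genus $g$ with $n$ distinct smooth marked points (see \cite{Stacks}). Let $\fS$ be the stack of all proper supercurves with punctures whose underlying curves lie in $\UU$ (see Sec.\ \ref{def-sec}). An open substack $\MM\subset\UU$ determines an open substack $\fS(\MM)\subset\fS$. For instance, $\fS(\ov\MM_{g,n})=\ov{\mathcal S}_{g,n_{NS},n_R}$. We call a curve singularity {\it planar} if its embedding dimension is $2$.

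\bigskip

\noindent
{\bf Theorem A}. {\it (i) The superstack $\fS$ is algebraic and locally of finite type over $\C$, and its bosonic truncation is proper over $\UU$. If an open substack $\MM\subset\UU$ is a proper DM-stack, then so is $\fS(\MM)$.

\noindent
(ii) If $C\in\UU(\C)$ has only planar singularities, then every supercurve over $C$ is smoothable, and at every such supercurve $\fS$ is smooth of dimension $(3g-3+n\,|\,2g-2+n_{NS}+n_R/2)$.

\noindent
(iii) Conversely, assume that $\fS$ is smooth at every supercurve over $C$, and that each irreducible component of $C$ carries an even number of Ramond punctures. Then $C$ has only planar singularities.}

\medskip

The parity assumption in (iii) is vacuous if $n_R=0$ or if $C$ is irreducible. It cannot be removed (see Proposition \ref{lines-prop}); we do not classify the exceptions that occur without it. Note the contrast with usual curves, for which all complete intersection singularities are unobstructed.

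Thus, for $n_R=0$, {\it the superstack $\fS(\MM)$ is smooth if and only if all curves in $\MM$ have planar singularities}. For example, Schubert's pseudostable curves \cite{Schubert} give a new smooth and proper DM-compactification of the moduli of supercurves for every $g\ge3$. Smyth's stack $\ov\MM_{1,n}(m)$, where $m<n$, is smooth exactly for $m\le5$ \cite{Smyth}. Its superanalog is smooth exactly for $m\le3$, because the elliptic $l$-fold point is planar only for $l\le3$.

The other constructions known to us, including \cite{Wakabayashi} and the recent works \cite{Ott} and \cite[Prop.\ 6.6]{BHPR}, allow only nodes. On the even side, stable spin curves are due to Cornalba \cite{Cornalba} and Jarvis \cite{Jarvis}, and theta-characteristics on curves with worse singularities were studied in \cite{Harris}, \cite{Piontkowski}, \cite{Pacini}. The even part of (ii) is an application of the classical theory of symmetric determinantal representations (see \cite{Beauville}). It is parallel to the smoothness result of \cite{FGS} for compactified Jacobians. The proof of (iii) adapts to our setting the principle of Bourqui and Sebag \cite{BS} that an unobstructed arc lies on a smooth formal branch.

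To control the odd directions, we compute the odd tangent space to $\fS$ at an arbitrary point. A supercurve $X$ over $\C$ is given by a curve $C$, the divisors $p$ and $r$ of NS and Ramond punctures, and a torsion-free sheaf $L$ of rank $1$ with a perfect pairing $\lan\,,\ran:L\ot L\to\om_C(r)$. Set
\begin{equation}\label{W-eq}
W=W_X:=\bigl(L\ot\om_C(p)\bigr)/W',
\end{equation}
where $W'$ is the subsheaf, supported at the singular points, generated there by the elements
$$l\ot\lan l',l''\ran-l'\ot\lan l,l''\ran.$$

\bigskip

\noindent
{\bf Theorem B}. {\it Let $X$ be any $\C$-point of $\fS$.

\noindent
(i) The spaces of odd infinitesimal deformations and of odd infinitesimal automorphisms of $X$ are dual to $H^0(C,W)$ and $H^1(C,W)$, respectively.

\noindent
(ii) Assume that $W$ is torsion-free, which is the case whenever $C$ is Gorenstein. Then for a smooth chart $S\to\fS$ and a $\C$-point $s$ over $X$, the ring $\hat\OO_{S,s}$ is isomorphic to the tensor product of $\hat\OO_{S_\bos,s}$ with an exterior algebra.

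\noindent
(iii) Assume that $X$ is smoothable. Then $\fS$ is smooth at $X$ if and only if $\fS_\bos$ is smooth at $X$ and $\chi(W)=2g-2+n_{NS}+n_R/2$.}

\medskip

Finally, we extend the formula of \cite[Thm.\ B]{FKP} for the canonical line bundle. Let $\pi:X\to\fS$ be the universal supercurve, with NS punctures $P_i$. Put $\Ber_1=\Ber R\pi_*\OO_X$ and $\Psi_i=P_i^*\om_{X/\fS}$.

\bigskip

\noindent
{\bf Theorem C}. {\it Let $\MM\subset\UU$ be an open substack of curves with planar singularities, whose nodal members are stable. Then the boundary divisors $\De_{NS}$ and $\De_R$ of the nodal locus extend uniquely to effective Cartier divisors on $\fS(\MM)$, and the super Mumford isomorphism extends uniquely to an isomorphism
$$K_{\fS(\MM)}\simeq\Ber_1^5\ot\bigotimes_{i=1}^{n_{NS}}\Psi_i\,(-2\De_{NS}-\De_R).$$}

The first assertion is not formal: on a smooth superscheme a Cartier divisor need not extend across a subset of codimension $2$.

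The plan of the paper is the following. Section \ref{basics-sec} contains the definitions and a description of the dualizing sheaf by residues. In Section \ref{deform-sec} we compute odd infinitesimal deformations, and then study even deformations of planar and non-planar singularities. In Section \ref{stack-sec} we prove Theorem A(i). In Section \ref{smooth-sec} we finish the proofs of Theorems A and B and test their assumptions on an example. Theorem C is proved in Section \ref{can-sec}.

\subsection*{Conventions}
Superschemes are locally Noetherian over $\C$. Even and odd parts are denoted by $F^+$ and $F^-$. The ideal $\NN_X\subset\OO_X$ is generated by $\OO_X^-$ and defines the bosonic truncation $X_\bos$. A superstack of finite type is proper if its bosonic truncation is proper. The letter $\tau$ stands for an odd variable. The canonical line bundle of a smooth algebraic superstack is the Berezinian of its cotangent complex. For base change, Grothendieck duality and Hilbert superschemes we refer to \cite{BHP}. Numbering in \cite{FKP} is that of the arXiv version.

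\section{Singular supercurves}\label{basics-sec}

In this section we set up the moduli problem and list the facts from \cite{FKP} that are used throughout.

\subsection{Definitions}\label{def-sec}

\begin{definition}[{\cite{Deligne}, \cite[Sec.\ 2.2]{FKP}}]\label{main-def}
A {\it supercurve with punctures} over $S$ is a separated, flat, relatively Cohen--Macaulay morphism of finite type $\pi:X\to S$, with pairwise disjoint sections $P_i$ and relative Cartier divisors $R_j$, and with an even $\OO_S$-linear derivation $\de:\OO_X\to\om_{X/S}(R)$, where $R=\sum R_j$. Two conditions are required.

(a) The punctures lie in a fiberwise dense open $U\subset X$, smooth of dimension $1|1$ over $S$, on which $\de$ is the derivation attached to a superconformal structure with Ramond punctures $R_j$.

(b) On each geometric fiber, $\de$ is bijective on odd parts.
\end{definition}

Here $\om_{X/S}$ is the relative dualizing sheaf. It is flat over $S$ and commutes with base change. By the Cohen--Macaulay condition, sections of $\OO_X$ and of $\om_{X/S}$ are determined by their restrictions to $U$. We define $\fS$ as the \'etale stackification of the fibered category of proper supercurves with connected geometric fibers of genus $g$ and the given numbers of punctures.

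We need the following facts.

\smallskip

(F1) \cite[Lem.\ 2.6]{FKP} Over an even base a supercurve is the same as a {\it spin curve}. This is a flat family of reduced pointed curves $(C,p,r)$, with a flat family $L$ of torsion-free sheaves of rank $1$ and a symmetric pairing inducing $L\simeq\underline{\Hom}(L,\om_C(r))$. One has $\OO_X=\OO_C\oplus L$, $\om_X^+=\om_C$, $L\cdot L=0$ and $L\cdot\om_X^+=0$. Moreover $\de(f)=df$ for $f\in\OO_C$, and $\lan l,l'\ran=l\cdot\de(l')$.

(F2) \cite[Sec.\ 3.3]{FKP} On a smooth supercurve over $\C$ the sheaf $\cA$ of infinitesimal automorphisms satisfies $\cA^+\simeq\TT_C(-p-r)$ and $\cA^-\simeq L^{-1}(-p)$. The second isomorphism sends an odd vector field to its component $L\to\OO_C$. In standard coordinates away from the punctures, the sections of $\cA^-$ are $h(z)(\partial_\theta-\theta\partial_z)$.

(F3) \cite[Sec.\ 3.5, 3.6]{FKP} A smooth affine supercurve with at most one puncture has only trivial deformations over local Artinian superalgebras. Their automorphisms lift along surjections of such superalgebras.

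\subsection{Residues}\label{res-sec}

Let $X$ be a supercurve over $\C$, and let $q\in C$ be a closed point that is not a puncture. Write $(O,\fm)$, $L$ and $\om$ for the stalks of $\OO_C$, $L$ and $\om_C$ at $q$, and $K$ for the total ring of fractions of $O$. For a finitely generated $O$-module $F$ put $F_K=F\ot K$. Let $F^\vee$ be the space of linear functionals on $F$ that vanish on some $\fm^kF$. Let $\Res_q:\om_K\to\C$ be the sum of the residues on the branches. By local duality it induces isomorphisms
\begin{equation}\label{duality-eq}
\Hom_O(F,\om_K/\om)\simeq F^\vee,\qquad K/O\simeq\om^\vee,\qquad L_K/L\simeq L^\vee.
\end{equation}
The superalgebra $E=K\oplus L_K$ has the dualizing module $\om_E=\om_K\oplus\de(L_K)$. We extend $\Res_q$ to $\om_E$ by zero on the second summand, and then $\C[\tau]$-linearly to $\om_E[\tau]$. The next lemma is a case of \cite[1.6]{Deligne}, and we argue as in \cite[Sec.\ 2.3]{FKP}.

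\begin{lemma}\label{res-lem}
Let $X_\tau$ be a flat deformation of the superscheme $X$ over $\C[\tau]$, trivialized over a dense open subset. Let $B\subset E[\tau]$ be its local ring at $q$. Then the stalk of its relative dualizing sheaf at $q$ is $\{\eta\in\om_E[\tau]\mid\Res_q(B\eta)=0\}$.
\end{lemma}

\begin{proof}
Lifting a Noether normalization, we find an even function $x$, vanishing at $q$, that makes an affine neighborhood of $q$ finite and flat over $\A^1_{\C[\tau]}$. Apply duality for this morphism and complete at $x=0$. We see that $\eta$ is regular at $q$ if and only if $\tr(b\eta)\in\C[\tau][\![x]\!]dx$ for all $b\in\hat B$. This is equivalent to the vanishing of $\Res_{x=0}\tr(b\eta)$ for all $b\in\hat B$.

On each punctured formal branch choose coordinates $(z,\theta)$ in which $x$ is a power of $z$. There $\tr$ is the Berezin integral over $\theta$ followed by the usual trace. The residue does not depend on the coordinates, so $\Res_{x=0}\circ\tr=\Res_q$.
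\end{proof}

\section{Deformations}\label{deform-sec}

In this section $X$ is a supercurve with punctures over $\C$. We write $\Def(X)$ for its deformation functor on local Artinian superalgebras, and $\Def^+(X)$ for the restriction of this functor to even algebras. Both satisfy Schlessinger's conditions (H1) and (H2). Indeed, by flatness the structure sheaves, the dualizing sheaves and the derivations glue over fibered products of the bases, just as in \cite[Sec.\ 3.2]{FKP}.

\subsection{From local to global deformations}

Let $q_1,\ldots,q_k$ be the singular points of $X$. For each $i$ choose an affine neighborhood $V_i\subset X$ of $q_i$ containing no punctures and no other singular points. The following argument is that of \cite[Sec.\ 3.7]{FKP}.

\begin{lemma}\label{loc-glob-lem}
The morphism $\Def(X)\to\prod_{i=1}^k\Def(V_i)$ is smooth.
\end{lemma}

\begin{proof}
Complete $(V_i)$ to a finite cover by smooth affine opens with at most one puncture each, so that every puncture lies in only one of them. All overlaps are then affine and lie in the smooth unpunctured locus $U'$.

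Let $A'\to A$ be a small extension with kernel $I$. Suppose we are given a deformation $X_A$ and liftings to $A'$ of its restrictions to $V_1,\ldots,V_k$. By (F3), the remaining charts and the gluing isomorphisms also lift. The failure of the cocycle condition is an alternating \v{C}ech $2$-cocycle with values in $(I\ot\cA)^+$. In positive degrees the \v{C}ech complex coincides with that of the affine cover $(V_i\cap U')$ of $U'$. By (F2), its second cohomology is $H^2(U',I\ot\cA)^+=0$. So the gluing can be corrected.
\end{proof}

\subsection{Odd infinitesimal deformations}

\begin{theorem}\label{odd-thm}
Let $W$ be the sheaf \eqref{W-eq}. The space of odd infinitesimal automorphisms of $X$ is $\Hom(W,\om_C)$, and the space of its odd infinitesimal deformations is $\Ext^1(W,\om_C)$.
\end{theorem}

\begin{proof}
By a {\it framing} of a deformation over $\C[\tau]$ we mean the germ of a superconformal trivialization over a dense open subset. Framings exist by (F3). By (F2), we have $\cA^-\simeq\underline{\Hom}(W,\om_C)$ on the smooth locus. So framings form a torsor under $\Hom(W,\om_{\rm rat})$, where $\om_{\rm rat}$ is the sheaf of rational sections of $\om_C$. A framed deformation is the same as a collection of framed deformations of the germs of $X$ at closed points, almost all of them trivial.

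We claim that the space of framed deformations of the germ at $q$ is $W_q^\vee$. If $q$ is a puncture, then by (F3) this space consists of the polar parts of rational sections of $\cA^-$ at $q$, and the claim follows.

Otherwise we use the notation of Sec.\ \ref{res-sec}. A framed deformation of the superalgebra $O\oplus L$ is a subalgebra of $E[\tau]$ of the form
$$B=\{a+\tau a'\mid a\in O\oplus L,\ a'\in E,\ a'\equiv\phi(a)\bmod O\oplus L\},$$
where $\phi$ is a linear map with components $\phi_0:O\to L_K/L$ and $\phi_1:L\to K/O$. Multiplying two homogeneous elements and using $L_K\cdot L_K=0$, we find that such a subspace is a subalgebra exactly when $\phi_0$ is a derivation, $\phi_1$ is $O$-linear, and
\begin{equation}\label{sym-eq}
\phi_1(l)\,l'=\phi_1(l')\,l\quad\text{in }L_K/L.
\end{equation}

The supercurve structure is prescribed by the framing. By Lemma \ref{res-lem}, it is regular at $q$ if and only if $\Res_q(b\,\de b')=0$ for all $b,b'\in B$. If $b$ and $b'$ have the same parity, this residue is an even element of $\C[\tau]$. It therefore equals its reduction modulo $\tau$, which is zero. Since $\Res_q\de(bb')=0$, it remains to take $b=l+\tau\phi_1(l)$ and $b'=f+\tau\phi_0(f)$. This gives the condition
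\begin{equation}\label{adj-eq}
\Res_q\lan l,\phi_0(f)\ran=\Res_q\bigl(\phi_1(l)\,df\bigr)\qquad(l\in L,\ f\in O).
\end{equation}

By \eqref{duality-eq}, $O$-linear maps $\phi_1$ correspond bijectively to functionals $\Phi\in(L\ot\om)^\vee$, by the rule $\Phi(l\ot\eta)=\Res_q(\phi_1(l)\eta)$. Equation \eqref{adj-eq} says that $\phi_0(f)\in L^\vee$ is the functional $l\mapsto\Phi(l\ot df)$. This determines $\phi_0$, and the resulting map is a derivation. Pairing \eqref{sym-eq} with $l''\in L$ turns it into
$$\Phi(l\ot\lan l',l''\ran)=\Phi(l'\ot\lan l,l''\ran).$$
So the only condition on $\Phi$ is that it factors through $W_q$, which proves the claim.

Changing the framing by a rational vector field adds its component $L\to K$ to $\phi_1$. Hence the spaces of automorphisms and of deformations are the kernel and the cokernel of the natural map
$$\Hom(W,\om_{\rm rat})\to\bigoplus_qW_q^\vee=\Hom(W,\om_{\rm rat}/\om_C).$$
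The theorem follows, because $\om_{\rm rat}\to\om_{\rm rat}/\om_C$ is an injective resolution of $\om_C$.
\end{proof}

\begin{cor}\label{odd-cor}
If $X$ is affine, its space of odd infinitesimal deformations is dual to the torsion of $W$. If $C$ is Gorenstein, then $W=L\ot\om_C(p)$ is torsion-free.
\end{cor}

\begin{proof}
The first assertion follows by local duality. If $\om_C$ is invertible, then $L\ot\om_C(p)$ is torsion-free, so $W'=0$.
\end{proof}

\subsection{Planar singularities}\label{planar-sec}

Let $q$ be a planar singular point. A small affine neighborhood of $q$ in $C$ has the form $\Spec P/(f)$, where $\Spec P$ is a smooth surface with a volume form. Let $V\subset X$ be the corresponding open subset. For an even local Artinian algebra $A$ put $P_A=P\ot A$.

Let $M_A$ be a symmetric $h\times h$ matrix over $P_A$ whose determinant reduces to a generator of $(f)$. Put
\begin{equation}\label{matrix-eq}
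O_A=P_A/(\det M_A),\qquad L_A=\coker M_A,\qquad\lan u,v\ran=u^tM_A^{-1}v\bmod P_A.
\end{equation}
Both $O_A$ and $L_A$ are flat over $A$. The pairing takes values in the dualizing module $(\det M_A)^{-1}P_A/P_A$, and it is perfect. So \eqref{matrix-eq} is a spin curve over $A$.

\begin{prop}\label{planar-prop}
After shrinking the surface, $V$ is given by a symmetric matrix $M$ over $P$, and every even deformation of $V$ is given by a symmetric lifting $M_A$ of $M$. This presentation can be chosen to extend a given one over a quotient of $A$. In particular, $\Def^+(V)$ is smooth.
\end{prop}

\begin{proof}
The $P$-module $L$ has projective dimension $1$. So we may assume that $L=\coker M'$ for a square matrix $M'$ of size $h$ with $M'(q)=0$. Let $(O_A,L_A)$ be a deformation. Since $P$ is smooth and the deformation is flat, we have $O_A=P_A/(f_A)$ and $L_A=\coker M'_A$ for some liftings $f_A$ and $M'_A$. The dual of $L_A$ is then $(M'^{\,t}_A)^{-1}P_A^h/P_A^h$.

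Lift the Gram matrix of the generators of $L_A$ to a symmetric matrix $N_A$ over $P_A[1/f]$. Then $G_A=M'^{\,t}_AN_A$ has entries in $P_A$. Since $L_A$ maps onto its dual, we have
$$G_AP_A^h+M'^{\,t}_AP_A^h=P_A^h.$$
For $A=\C$ this shows that $G_\C$ is invertible at $q$, and we shrink the surface so that it is invertible. For general $A$ we choose $N_A$ lifting $N_\C$, and then $G_A$ is invertible too. Hence $M_A:=N_A^{-1}=M'_A(G_A^t)^{-1}$ is a symmetric presentation matrix of $L_A$, and it gives the right pairing.

On a dense open subset of the curve $L_A$ is an invertible $O_A$-module, so $\det M_A$ vanishes there. It follows that $\det M_A$ vanishes in $O_A$, that is, $\det M_A=uf_A$. The reduction of $u$ is a unit, because $L$ has rank $1$ on each component. So $u$ is a unit.

The choices made above (the map $P\to O_A$, the generators and $N_A$) all lift along surjections of Artinian algebras, which gives the second assertion. The last one follows since symmetric matrices lift.
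\end{proof}

\subsection{Non-planar singularities}

\begin{theorem}\label{nonplanar-thm}
Let $X$ be proper, and let $q$ be a singular point near which $L$ is the push-forward of a line bundle on the normalization. If $\Def^+(X)$ is smooth, then $q$ is planar.
\end{theorem}

\begin{proof}
Let $(O,\fm)$ be the completed local ring of $C$ at $q$, let $\wt O$ be its normalization, and let $\hat L\simeq\wt O$ be the completion of $L$. Take a general pencil of hyperplane sections with one member through $q$. It gives a finite morphism $x:C\to\PP^1$ with $x(q)=0$ and $x\wt O=\fm\wt O$. Thus,
\begin{equation}\label{ulrich-eq}
\fm\hat L=x\hat L.
\end{equation}
Both $O$ and $\hat L$ are free over $\C[\![x]\!]$, of the same rank $m$. It suffices to show that the algebra $O/xO$ is generated by one element. This is clear for $m\le2$, so assume that $m\ge3$.

\medskip

\noindent
{\bf Step 1}. We encode the singularity by an arc. Let $\YY\subset\A^N$ be the affine scheme of pairs $(\mu,\rho)$ of the following kind. First, $\mu$ is a commutative associative multiplication on the free module with basis $e_1,\ldots,e_m$, with unit $e_1$ (cf.\ \cite{Poonen}). Secondly, $\rho$ is a unital representation of this algebra by symmetric $m\times m$ matrices. The coordinates on $\A^N$ are the structure constants and the entries of the $\rho(e_i)$.

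The group $\SO_m$ acts on $\YY$ by conjugating $\rho$, and the stabilizer of $e_1$ in $\operatorname{GL}_m$ acts by changing the basis. Let $\YY^\circ$ be the open subset where $\mu$ is \'etale and $\rho$ is injective. At its $\C$-points the algebra is $\C^m$, and $\rho$ is a decomposition into $m$ orthogonal lines. So the product of our two connected groups acts transitively on $\YY^\circ(\C)$. Hence the reduced closure $Y$ of $\YY^\circ$ is irreducible. Put $d=\dim Y$.

By duality, the completion of $\om_C$ at $q$ is $\Hom_{\C[\![x]\!]}(O,\C[\![x]\!]dx)$. So the pairing on $\hat L$ amounts to a unimodular symmetric form over $\C[\![x]\!]$ for which $O$ acts by self-adjoint operators. Choose a basis of $O$ starting with $1$ and an orthonormal basis of $\hat L$. We obtain an arc $\gamma\in\YY(\C[\![x]\!])$. Its generic point lies in $\YY^\circ$, so $\gamma$ is an arc on $Y$. By \eqref{ulrich-eq}, all the matrices $\rho(e_i)$ are scalar at $y_0=\gamma(0)$. Therefore $y_0$ is fixed by $\SO_m$.

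\medskip

\noindent
{\bf Step 2}. We deform the arc. The vectors $v\in\C[\![x]\!]^N$ tangent to $Y$ along $\gamma$ form the kernel of a Jacobian matrix. This kernel is a direct summand of rank at least $d$. Choose $v_1,\ldots,v_d$ in it such that $v_1(0),\ldots,v_d(0)$ are linearly independent. Put $A_k=\C[t_1,\ldots,t_d]/(t_1,\ldots,t_d)^{k+1}$ and
$$\gamma_1=\gamma+\sum t_iv_i\in\YY(A_1[\![x]\!]).$$

This is a deformation of $(O,\hat L)$ together with the pairing. It becomes trivial after inverting $x$: \'etale algebras and free modules are rigid, and a unit congruent to $1$ has a square root. We can therefore glue it in place of the factors at $q$ in the completions of the bundles $x_*\OO_C\ot A_1$ and $x_*L\ot A_1$ on $\PP^1_{A_1}$ (see \cite{BL}). The multiplication, the module structure and the pairing glue as well. We get an element of $\Def^+(X)(A_1)$.

By assumption, it extends to compatible deformations over all $A_k$. Complete them at $q$, and lift successively the function $x$, the basis of the algebra and the orthonormal basis of the module. In the limit we obtain a point
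$$\Gamma\in\YY(\C[\![x,t_1,\ldots,t_d]\!])$$
extending $\gamma_1$. This ring is a domain whose generic point maps to $\YY^\circ$. So $\Gamma$ factors through $Y$.

\medskip

\noindent
{\bf Step 3}. We show that $\gamma$ lies on a smooth branch of $Y$ (cf.\ \cite{BS}). Let $Q$ be the image of $\hat\OO_{Y,y_0}$ in $\C[\![x,t_1,\ldots,t_d]\!]$. It is a domain of dimension at most $d$. Setting $x=0$ gives a homomorphism $Q\to\C[\![t_1,\ldots,t_d]\!]$, which is surjective because the $v_i(0)$ are independent. Hence it is an isomorphism.

Thus $Q$ is regular, and it is the quotient of $\hat\OO_{Y,y_0}$ by a minimal prime. The group $\SO_m(\C)$ has no proper subgroups of finite index, so it preserves this prime. It therefore acts on $Q$, algebraically on each $Q/\fm_Q^k$.

\medskip

\noindent
{\bf Step 4}. Let $\fp$ be the space of traceless symmetric matrices. It is an irreducible representation of $\SO_m$, since $m\ge3$. Let $Z_i:\Spec Q\to\fp$ be the traceless part of $\rho(e_i)$. By equivariance, the differential of $Z_i$ at the closed point is either zero or surjective.

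Suppose that all these differentials are zero. The other coordinates on $\A^N$, namely the structure constants and the traces, are invariant. So $\SO_m$ acts trivially on $\fm_Q/\fm_Q^2$, and by complete reducibility it acts trivially on $Q$. Then all $Z_i$ vanish. As $\gamma$ factors through $\Spec Q$, the algebra $O$ acts on $\hat L$ by scalars from $\C[\![x]\!]$. This is impossible, because the action is faithful and $m>1$.

Hence some $Z=Z_i$ is a submersion, and in particular it is flat. A matrix has no cyclic vector exactly when it differs by a scalar from a matrix of corank at least $2$. Symmetric matrices of corank at least $2$ have codimension $3$. It follows that $Z$ has a cyclic vector at all points outside a closed subset of codimension at least $2$ in $\Spec Q$. The matrices $\rho(e_j)$ commute with $Z$, so outside this subset
$$\rho(e_j)=\sum_{k=0}^{m-1}c_{jk}Z^k$$
with uniquely determined regular functions $c_{jk}$. Since $Q$ is normal, $c_{jk}\in Q$.

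Now $Z=\rho(y)$ for $y=e_i-\frac1m\tr\rho(e_i)\,e_1$. Also $\rho$ is injective over $Q$, being injective at the generic point. Therefore $e_j=\sum_kc_{jk}y^k$ for all $j$. Restricting to the closed point, we see that $y$ generates $O/xO$.
\end{proof}

\section{The stack of all supercurves}\label{stack-sec}

In this section we prove Theorem A(i). The \'etale atlas of \cite[Sec.\ 5.3]{FKP} is built from a vector bundle of odd deformations. In our situation the dimension of the odd tangent space jumps, so we use Hilbert superschemes instead.

\subsection{Representability of the diagonal}\label{diag-sec}

Every proper supercurve $X/S$ is projective \'etale locally on $S$. Indeed, \'etale locally we can choose sections of the smooth unpunctured locus meeting all components of a given fiber. Each section determines a relative Cartier divisor \cite[Sec.\ 2.5]{FKP}. Near the given fiber, the sum of these divisors is relatively ample on $X_\bos$. By \cite[Prop.\ A.2]{FKP}, a line bundle on a flat projective family $X_\bos/S_\bos$ that is relatively ample and extends to $X$ has a power whose extension embeds $X$ into a projective superbundle over $S$.

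\begin{lemma}\label{closed-lem}
Let $\pi:X\to S$ be projective, and let $u:F\to G$ be a morphism of coherent sheaves on $X$, with $G$ flat over $S$. Then the condition $u_T=0$ on morphisms $T\to S$ is represented by a closed subscheme of $S$.
\end{lemma}

\begin{proof}
We may assume that $S$ is affine. For large $k$, the sheaf $F(k)$ is generated by finitely many homogeneous sections, while $\pi_*G(k)$ is locally free and commutes with base change. Take the common zero locus of the images of these sections in $\pi_*G(k)$.
\end{proof}

Let $X$ and $X'$ be projective supercurves over $S$. Isomorphisms between them as $S$-superschemes are represented by an open subscheme of the Hilbert superscheme of $X\times_SX'$ \cite[Sec.\ 4]{BHP}. It is separated and locally of finite type over $S$. By Lemma \ref{closed-lem}, compatibility with the punctures is a closed condition. So is compatibility with $\de$, viewed as a morphism $\Omega_{X/S}\to\om_{X/S}(R)$. Hence the diagonal of $\fS$ is representable by algebraic superspaces, separated, and locally of finite type.

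\subsection{Construction of a smooth atlas}

Fix $a$ and $b$. Consider the functor $H_{a,b}$ of objects of $\fS$ together with a closed embedding $X\subset\PP^{a|b}_S$, such that on each geometric fiber $H^1(\OO(1))=0$ and the homogeneous coordinates form a basis of $H^0(\OO(1))$.

\begin{prop}
The functor $H_{a,b}$ is represented by a superscheme locally of finite type over $\C$.
\end{prop}

\begin{proof}
We start with the Hilbert superscheme of $\PP^{a|b}$ and add the data one at a time. At each stage we denote the universal family by $\pi:X\to H$.

First we impose the conditions on $\OO(1)$. We also require that on geometric fibers $\OO^+$ defines a connected reduced curve of genus $g$, and that $\OO^-$ is torsion-free of rank $1$ on each component. These are conditions on a flat proper family of usual schemes and sheaves over $H_\bos$, and they are open \cite[12.2]{EGA}. By \cite[Lem.\ 2.5]{FKP}, they make $X/H$ Cohen--Macaulay, with a fiberwise dense smooth locus $U$ of dimension $1|1$.

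Next we add the punctures. An NS puncture is a point of $U$. A Ramond puncture is a point of the Hilbert superscheme of subschemes of length $1|1$ in the fibers, subject to the open condition of being a Cartier divisor contained in $U$. Disjointness is also an open condition.

The functor $R^1\pi_*$ commutes with any base change $T\to H$, since the fibers have dimension $1$. So duality gives
$$\Hom\bigl(\Omega_{X_T/T},\om_{X_T/T}(R)\bigr)=\Hom\bigl((R^1\pi_*\Omega_{X/H}(-R))_T,\OO_T\bigr).$$
Thus even derivations $\de$ are parametrized by $\Spec\Sym R^1\pi_*\Omega_{X/H}(-R)$. Condition (b) of Definition \ref{main-def} is open once (a) holds, since by (F1) the odd part of $\de$ is then $\OO_C$-linear on fibers. It remains to treat (a).

On $U$ write locally $\de(f)=D(f)\cdot\mathbf b$, where $\mathbf b$ generates $\om_{U/H}(R)$ and $D$ is an odd vector field. Let $U_1\subset U$ be the open subset where $\de:\Omega_{U/H}\to\om_{U/H}(R)$ is surjective. We impose the open condition that $U_1$ is fiberwise dense and contains the punctures. On $U_1$ the field $D$ spans a subbundle $\DD\subset\TT_{X/H}$ of rank $0|1$. The derivation identifies $\DD$ with $\om_{X/H}^{-1}(-R)$, and hence
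$$\TT_{X/H}/\DD\simeq\om_{X/H}^{-1}\ot\DD\simeq\DD^{\ot2}(R).$$
Half of the commutator $\DD^{\ot2}\to\TT_{X/H}/\DD$ thus becomes a section $c(\de)$ of $\OO_{U_1}(R)$.

The derivation attached to a superconformal structure is normalized precisely by $c(\de)=1$ (see \cite[Sec.\ 2.2]{FKP}). Also, $c(u\de)=uc(\de)$ for an even unit $u$. Conversely, suppose that $c(\de)=1$. Then the commutator has the divisor of zeros $R$, so $\DD$ is a superconformal structure. By the scaling rule, $\de$ is the attached derivation. Hence (a) is the equation $c(\de)=1$.

Let $\mathcal I$ be the ideal of $X\setminus U_1$. Locally on $H$, the section $c(\de)-1$ extends to a morphism $\mathcal I^k\to\OO_X(R)$ for some $k$. After any base change this morphism vanishes if and only if it vanishes on $U_1$, by the Cohen--Macaulay property. So our equation is a closed condition by Lemma \ref{closed-lem}.
\end{proof}

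By Sec.\ \ref{diag-sec}, the morphism $\bigsqcup H_{a,b}\to\fS$ is representable, locally of finite type and surjective. It is also formally smooth. Indeed, along a square-zero thickening of an affine base the bundle $\OO(1)$ lifts because $H^2$ vanishes. Its sections lift because $R^1\pi_*\OO(1)=0$, and the lifted sections still define a closed embedding. Therefore $\fS$ is algebraic and locally of finite type.

\subsection{Properness}

\begin{prop}\label{proper-prop}
The morphism $\fS_\bos\to\UU$ is proper.
\end{prop}

\begin{proof}
Let $C\to T$ be a projective family in $\UU$, with $T$ of finite type. Choose $k$ such that $H^0(\om_{C_t}(r)(-2k))=0$ on all fibers. If $L$ is a spin structure on a fiber and $s\in H^0(L(-k))$, then $\lan s,s\ran=0$, and so $s=0$. By duality $H^1(L(k))=0$, that is, $L$ is $(k+1)$-regular. Duality also gives $\chi(L)=n_R/2$, which fixes the Hilbert polynomial. Hence all such $L$ occur in a Quot scheme of finite type. Pairings on $L$, and isometries between two spin structures, are parametrized by affine schemes of finite type over the base. So our morphism is of finite type and has affine diagonal.

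We check the valuative criterion. Let $T$ be the spectrum of a discrete valuation ring with uniformizer $t$, and let $L_\eta$ be a spin structure on the generic fiber of $C/T$. At a generic point $\xi$ of the special fiber, $\OO_{C,\xi}$ is a discrete valuation ring with uniformizer $t$. Over its fraction field $L_\eta$ is a line with a nondegenerate pairing. Such a line has at most one self-dual lattice, and it has one after adjoining $\sqrt t$ to the base. After this base change, $L_\eta$ extends uniquely to a spin structure $L^\circ$ on an open subset $j:C^\circ\to C$, whose complement is a finite set of closed points of the special fiber.

Any spin structure on $C/T$ has depth $2$ at these points, so it is the direct image of its restriction to $C^\circ$. Together with the uniqueness of the lattices, this shows that isomorphisms over the generic fiber extend uniquely.

For existence, let $F$ be any coherent extension of $L^\circ$, and put $L=\underline{\Hom}(F,\om_{C/T}(r))$. Since $\om_{C/T}$ has depth $2$ at the omitted points, so do $L$ and $\underline{\Hom}(L,\om_{C/T}(r))$. Hence $L=j_*L^\circ$ is flat over $T$ with torsion-free fibers, and the self-duality of $L^\circ$ extends to $L$.
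\end{proof}

\begin{proof}[Proof of Theorem A(i)]
It remains to show that $\fS(\MM)$ is a DM-stack if $\MM$ is. Let $X\in\fS(\MM)(\C)$. An even infinitesimal automorphism of $X$ induces one of the pointed curve, which is zero. By (F2) it then vanishes on the smooth locus, hence everywhere. If $v$ is an odd infinitesimal automorphism, then $v^2$ is an even one, so $v^2=0$. For $v=h(\partial_\theta-\theta\partial_z)$ we have $v^2(z)=-h^2$, and hence $v=0$.

Let $S\to\fS(\MM)$ be a smooth chart and $s\in S(\C)$. By the above, $\Omega_S\to\Omega_{S/\fS}$ is surjective at $s$. Choose homogeneous functions vanishing at $s$ whose differentials give a basis of $\Omega_{S/\fS}$. Their zero locus is \'etale over $\fS$ near $s$.
\end{proof}

\section{The smooth locus}\label{smooth-sec}

In this section we combine the results on deformations with the existence of charts.

\subsection{Local structure of the charts}

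\begin{prop}\label{product-prop}
Let $S\to\fS$ be a smooth chart, and let $s\in S(\C)$ correspond to a supercurve $X$ with torsion-free $W$. Then each $\Def(V_i)$ has an even hull, and $\hat\OO_{S,s}$ is a ring of power series, in even and odd variables, over the completed tensor product of these hulls. If $C$ has planar singularities, then $S$ is smooth at $s$.
\end{prop}

\begin{proof}
By Lemma \ref{loc-glob-lem}, the formal neighborhood of $s$ is smooth over $\prod\Def(V_i)$. In particular, the functors $\Def(V_i)$ have finite-dimensional tangent spaces. So they have hulls, by Schlessinger's theorem \cite{Schlessinger} in its super version (see \cite{Vaintrob}, \cite[Sec.\ 7.1.9]{MZ}). By Corollary \ref{odd-cor}, the tangent spaces are even, and hence so are the hulls. The base of a versal formal deformation is a power series ring over the hull, which gives the second assertion.

An even hull of $\Def(V_i)$ is also a hull of $\Def^+(V_i)$. In the planar case it is a power series ring, by Proposition \ref{planar-prop}.
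\end{proof}

\begin{remark}
It follows that near a planar singularity every deformation of $X$ over an Artinian superalgebra $A$ is given by \eqref{matrix-eq}, for a symmetric matrix with entries in $P\ot A^+$. Deligne's families for the Ramond node and the NS node \cite[Sec.\ 3.2]{FKP} correspond to the matrices $(z_1z_2-t)$ and $\left(\begin{smallmatrix}z_2&t\\t&-z_1\end{smallmatrix}\right)$.
\end{remark}

\begin{lemma}\label{codim-lem}
Let $S\to\fS_\bos$ be a smooth morphism from a scheme, such that all the corresponding curves have planar singularities. Then singular curves occur in codimension at least $1$ in $S$, and non-nodal curves in codimension at least $2$.
\end{lemma}

\begin{proof}
Let $J$ be the space of $2$-jets at the origin of maps from $\A^2$ to symmetric $h\times h$ matrices. Let $J_1\subset J$ be the locus where the determinant has zero $1$-jet. Let $J_2\subset J_1$ be the locus where, in addition, its Hessian is degenerate. We claim that $J_i$ has codimension at least $i+2$.

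To see this, stratify $J$ by the corank of the value at the origin. At a matrix of corank $1$ the function $\det$ is a submersion, so the codimensions there are $3$ and $4$. The stratum of corank $2$ is irreducible of codimension $3$. It is not contained in $J_2$, as $\operatorname{diag}(x,y,1,\ldots,1)$ shows. The other strata that meet $J_1$ have codimension at least $6$.

Let $\Sigma_1\subset C_S$ be the singular locus of the universal curve, defined by the first Fitting ideal of $\Omega_{C_S/S}$. The non-nodal singularities form the support $\Sigma_2$ of $\Omega_{\Sigma_1/S}$. Both loci are compatible with base change and completion. Fix a closed point $q\in\Sigma_1$ over $s\in S$. The ring $\RR=\hat\OO_{S,s}$ is regular by Proposition \ref{product-prop}. By Proposition \ref{planar-prop}, the formal deformation of a neighborhood $V$ of $q$ over $\RR$ is given by a symmetric matrix $M_\RR$.

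Let $x,y\in P$ be local coordinates at $q$. Let $M_e$ be the symmetric matrix of polynomials of degree at most $2$ in $x,y$ with indeterminate coefficients $e=(e_\alpha)$. Then $M'=M_\RR+M_e$ defines a formal deformation of $V$ over $\RR'=\RR[\![e]\!]$. By Lemma \ref{loc-glob-lem}, it is induced by a homomorphism $\RR\to\RR'$ that is the identity modulo $(e)$. This homomorphism extends to an automorphism of $\RR'$ fixing $e$. Hence
$$\RR'[\![x,y]\!]/(\det M')\simeq\hat\OO_{C_S,q}[\![e]\!],$$
compatibly with the loci $\Sigma_i$.

The derivatives of $M'$ in $x,y$ of order at most $2$ define a submersion $\Spec\RR'[\![x,y]\!]\to J$, and $\Sigma_i$ corresponds to the preimage of $J_i$. This preimage has dimension at most $\dim\RR'-i$. Therefore $\dim_q\Sigma_i\le\dim\RR-i$, and the lemma follows.
\end{proof}

\subsection{Proofs of Theorems A and B}

\begin{proof}[Proof of Theorem A(ii), (iii)]
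Smoothness in (ii) is contained in Proposition \ref{product-prop}, and smoothability follows from Lemma \ref{codim-lem}. So the dimension can be computed at a smooth supercurve. There it equals $(-\chi(\cA^+)\,|\,-\chi(\cA^-))$, which by (F2) is the stated value.

In (iii), let $\nu:\wt C\to C$ be the normalization. By the parity assumption, $\om_{\wt C}(r)$ has a square root $\wt L$. By duality for $\nu$, the sheaf $\nu_*\wt L$ is a spin structure on $C$. If $\fS$ is smooth at the corresponding supercurve $X$, then $\Def^+(X)$ is smooth. Now Theorem \ref{nonplanar-thm} applies to every singular point.
\end{proof}

\begin{proof}[Proof of Theorem B]
Part (i) follows from Theorem \ref{odd-thm} by Serre duality. Part (ii) follows from Corollary \ref{odd-cor} and Proposition \ref{product-prop}.

For (iii), let $S\to\fS$ be a smooth chart of relative dimension $a|b$, and let $s$ be a $\C$-point over $X$. At every $\C$-point $s'$ there is an exact sequence
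$$0\to H^0(X_{s'},\cA)\to T_{s'}(S/\fS)\to T_{s'}S\to T_{\Def(X_{s'})}\to0.$$
By (i), the odd dimension of $T_{s'}S$ is thus $b+\chi(W_{X_{s'}})$. For a smooth supercurve we have $\chi(W)=2g-2+n_{NS}+n_R/2$. Since $s$ is a limit of such points, the two conditions are necessary.

Conversely, assume that they hold. Near $s$, embed $S$ as a closed subscheme in a smooth connected superscheme $S'$ with $T_sS'=T_sS$. Since $S_\bos$ is smooth at $s$, we may assume that $S_\bos=S'_\bos$. Over the dense open set of smooth supercurves, $S$ is smooth of the same dimension as $S'$. So the ideal of $S$ in $S'$ vanishes on this set, and hence it is zero.
\end{proof}

\subsection{Three concurrent lines}

Let $C=C_1\cup C_2\cup C_3$ be the union of three non-coplanar lines in $\PP^3$ through a point $q$. It has genus $0$, and its completed local ring at $q$ is $O=\C[\![x,y,z]\!]/(xy,yz,zx)$. Put two NS punctures on each line.

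\begin{prop}\label{lines-prop}
(i) Without Ramond punctures there is a unique supercurve over $C$, and the conclusion of Theorem B(ii) fails for it.

\noindent
(ii) With one Ramond puncture on $C_1$ and one on $C_2$ there is again a unique supercurve over $C$, and $\fS$ is smooth at it.
\end{prop}

\begin{proof}
The completed dualizing module $\om$ consists of the forms with at most simple poles on the branches and with total residue zero. Let $L$ be a spin structure, and let $\wt L\supset L$ be the line bundle that it generates on the normalization. With respect to the pairing $\Res_q\lan\,,\ran$ we have $\wt L^\perp\subset L^\perp=L\subset\wt L$ at $q$. So on each branch the square of a generator of $\wt L$ has order $0$ or $-1$. By the parity of degrees, the order is $-1$ exactly on the lines with a Ramond puncture.

In case (i) this gives $L=\wt L$. In case (ii), $L$ corresponds to one of the two isotropic lines in the plane $\wt L/\wt L^\perp$. They are interchanged by the automorphism $-1$ of $\wt L|_{C_1}$. This proves uniqueness.

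The singularity $q$ is Cohen--Macaulay of codimension $2$, hence unobstructed. The deformation
\begin{equation}\label{lines-eq}
xy=yz=x(z-\eps)=0
\end{equation}
turns it into two nodes. So near $C$ the stack $\UU$ is a smooth DM-stack of dimension $n-3$, in which smooth curves are dense. By Proposition \ref{proper-prop} and uniqueness, our supercurve is smoothable in both cases.

(i) At $q$ we have $L\ot\om=\om/(y,z)\om\oplus\om/(z,x)\om\oplus\om/(x,y)\om$ and $W'=0$. Each summand has torsion of length $1$, and the quotient of $W$ by its torsion has degree $0$ on each of the three lines. Hence $\chi(W)=6$, whereas $2g-2+n_{NS}=4$. So on a chart the odd dimension of the tangent space jumps at our point. This excludes a product decomposition, which would make $\NN_S/\NN_S^2$ locally free.

(ii) At $q$ we have $L=Oe_1\oplus Oe_2\simeq O/(z)\oplus O/(x,y)$, with $\lan e_1,e_1\ran=dx/x-dy/y$ and $\lan e_1,e_2\ran=0$. The torsion of $L\ot\om=\om/z\om\oplus\om/(x,y)\om$ is spanned by $e_2\ot\lan e_1,e_1\ran$, which lies in $W'$. So $W$ is torsion-free. By Theorem B(ii), it suffices to show that $\fS_\bos$ is smooth at our point. Its dimension there is at least $n-3$. So it is enough to show that the tangent map to $\fS_\bos\to\UU$ is not surjective and has a kernel of dimension at most $1$.

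Suppose that $L$ lifts to the first order deformation \eqref{lines-eq}, and let $e$ lift $e_1$. Then $ze=\eps l$ for some $l\in L$, and the equations give $yl=0$ and $x(l-e_1)=0$. The coefficient of $e_1$ in $l$ would then have both the value $0$ and the value $1$ at $q$. Hence the tangent map is not surjective.

An element of the kernel is a first order deformation of $L$ with its pairing on the constant curve. It has a unique isometric trivialization away from $q$. So it is determined by an $O$-linear map $\psi:L\to L_K/L$ at $q$. Regularity of the pairing says that the form $\Res_q\lan\psi(l),l'\ran$ is alternating. By \eqref{duality-eq}, this form determines $\psi$. It is a functional on $\bigwedge^2_OL\simeq O/(z)\ot O/(x,y)\simeq\C$, so the kernel has dimension at most $1$.
\end{proof}

\section{Canonical line bundle}\label{can-sec}

In this section we prove Theorem C. Let $\fS^\circ\subset\fS(\MM)$ be the locus of nodal supercurves. It is open in $\ov{\mathcal S}_{g,n_{NS},n_R}$, and by Lemma \ref{codim-lem} its complement has codimension at least $2$.

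We use three results of \cite{FKP} over $\fS^\circ$. By \cite[Thm.\ 4.1]{FKP}, the square of the relative canonical bundle extends from the smooth locus to a line bundle $\om^2$ on the universal supercurve. By \cite[Prop.\ 8.1 and Thm.\ B]{FKP}, there are canonical isomorphisms
\begin{align}
K&\simeq\Ber R\pi_*\Bigl(\om^{-2}\bigl(-\textstyle\sum D_i-2R\bigr)\Bigr)(-\De_{NS}-\De_R),\label{KS-eq}\\
K&\simeq\Ber_1^5\ot\bigotimes\Psi_i\,(-2\De_{NS}-\De_R),\label{SM-eq}
\end{align}
where $D_i$ is the divisor associated with $P_i$.

\subsection{Square of the relative canonical bundle}

\begin{prop}\label{square-prop}
The line bundle $\om^2$ extends to a line bundle on the universal supercurve over $\fS(\MM)$.
\end{prop}

\begin{proof}
Let $S\to\fS(\MM)$ be a smooth chart, with the family $X\to S$ and the spin curve $(C,L)$ over $S_\bos$. Let $Z\subset X$ be the set of singular points of the non-nodal fibers. It is closed of codimension at least $3$, and $\om^2$ is a line bundle on $X\setminus Z$. We will show that it is trivial on $V\setminus Z$ for every small affine neighborhood $V$ of a point of $Z$. Since $X$ is Cohen--Macaulay, its direct image to $X$ is then a line bundle. The direct image commutes with smooth base change, so this suffices.

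The scheme $S_\bos$ is smooth, so $\OO_C$ and $L$ are maximal Cohen--Macaulay sheaves on $C$. They have depth at least $3$ along $Z$, and hence
\begin{equation}\label{depth-eq}
H^1(V\setminus Z,\OO_C)=H^1(V\setminus Z,L)=0.
\end{equation}
We may assume that $V$ contains no punctures. On $V\setminus Z$ the line bundles $\om^2|_C$ and $\om_{C/S_\bos}$ agree away from the nodes, which have codimension at least $2$. So they are isomorphic. The sheaf $\om_{C/S_\bos}$ is invertible on all of $C$, so for small $V$ both are trivial.

Consider the filtration of $\OO_X$ by the ideals $\NN_S^i\OO_X$. Since $S$ is smooth and $X$ is flat over $S$, its subquotients on $V$ are direct sums of copies of $\OO_C\oplus L$. Hence the kernel of $\om^2\to\om^2|_C$ has a finite filtration on $V\setminus Z$ with subquotients $\OO_C$ and $L$, up to parity. By \eqref{depth-eq}, a trivializing section of $\om^2|_C$ lifts to an even section of $\om^2$, and this section trivializes $\om^2$.
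\end{proof}

\subsection{Proof of Theorem C}

By Theorem A(ii), the stack $\fS(\MM)$ is smooth, so $K$ is a line bundle on all of it. The same is true of $\Ber_1$ and $\Psi_i$, and by Proposition \ref{square-prop} of the Berezinian in \eqref{KS-eq}. Thus \eqref{KS-eq} and \eqref{SM-eq} provide extensions of the line bundles $\OO(\De_{NS}+\De_R)$ and $\OO(2\De_{NS}+\De_R)$ from $\fS^\circ$ to $\fS(\MM)$. Hence $\OO(\De_{NS})$ and $\OO(\De_R)$ extend as well.

On a smooth superstack, sections of line bundles extend uniquely across closed subsets of codimension at least $2$. So the canonical sections of these two line bundles extend. They are invertible on the dense locus of smooth supercurves, and therefore they define effective Cartier divisors. By the same extension property these divisors are unique, and the isomorphism \eqref{SM-eq} and its inverse extend uniquely to $\fS(\MM)$. \qed

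\end{document}
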